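\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\Sigma^{\mathrm{t}}}
\newcommand{\cphi}{{}^c\phi}
\DeclareMathOperator{\rad}{rad}

\title{A free L\'evy--Hin\v{c}in formula for completely positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

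\begin{document}

\begin{abstract}
We extend the free and conditionally free L\'evy--Hin\v{c}in formulas of Popa and Vinnikov from conditional expectations to completely positive $\cB$-bimodule maps with values in a von Neumann algebra $\cD\supseteq\cB$. We assume tightness, but no moments. The formula must allow mass at infinity, even for bounded distributions. These nevertheless have bounded $n$-th roots, of norm $O(\sqrt n)$, and this order is optimal. An explicit condition of Pick type characterizes infinite divisibility for all $\cB$ exactly when $\cD$ is injective.
\end{abstract}

\maketitle

\section{Introduction and notations}

This paper characterizes free infinite divisibility for operator-valued distributions that are completely positive maps, and not necessarily conditional expectations.

The freely infinitely divisible measures on the line were described by Bercovici and Voiculescu \cite{BV}, and their conditionally free (c-free) counterparts by Krystek \cite{K} and Wang \cite{Wa}. The operator-valued theory began with Speicher \cite{Sp}. Popa and Vinnikov \cite[Theorem 5.10]{PV} proved that a positive conditional expectation $\nu:\cB\langle\X\rangle\to\cB$ is freely infinitely divisible exactly when
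\begin{equation}\label{PV}
R_\nu(g)=\bigl[\alpha+\sigma\bigl(g(1-\X g)^{-1}\bigr)\bigr]g
\end{equation}
with $\alpha$ selfadjoint and $\sigma$ completely positive. They obtained the same formula for the c-free $R$-transform. Later work added limit theorems \cite{BPV,W1}, convolution powers indexed by completely positive maps \cite{ABFN}, an analytic description of the transforms \cite{W2}, and free convolution of unbounded operators \cite{W3}.

In all these works, the distribution that governs the freeness takes values in its own algebra of coefficients. If $\nu:\cB\langle\X\rangle\to\cD$ takes values in a larger algebra, it does not determine the mixed moments of free copies, and for this reason \cite{PV} turns to c-freeness. But one can still ask whether $\nu$ is, for every $n$, the distribution of a sum of $n$ identically distributed variables that are free over $\cD$. For $\cB=\C$ and $\cD=M_d(\C)$, the problem is to recognize infinite divisibility from a matrix-valued spectral measure alone. The roots are no longer unique, $\nu$ does not determine the free cumulants, and the $R$-transform is prescribed only on a thin set. We know of no earlier answer, even in this case.

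Theorem \ref{main} gives the answer for every von Neumann algebra $\cD$, in both the free and the c-free setting. For a bounded $\nu$ with reciprocal Cauchy transform $F_\nu$, the condition is
\[
b-F_\nu(b)=\alpha+\sigma\bigl((F_\nu(b)-\X)^{-1}\bigr).
\]
This is \eqref{PV} at $g=F_\nu(b)^{-1}$, except that $\X$ may now have mass at infinity. Such mass cannot be avoided, so $\nu$ need not extend to a bounded infinitely divisible conditional expectation. The main point is that $\nu$ still has bounded roots: if $\nu$ has radius $M$, it has an $n$-th root of radius at most $18M\sqrt n$. The theorem also covers tight laws without moments. We do not treat laws that are not tight, nor moment functionals of superexponential growth, which need not determine a law.

The paper has five sections. Section 2 sets up the function theory and the convolution powers. Section 3 proves the L\'evy--Hin\v{c}in formula for tight laws, and Section 4 constructs the bounded roots. Section 5 gives an intrinsic criterion of Pick type and states the main theorem. It also shows that the mass at infinity, the order $\sqrt n$, and the injectivity assumed in the criterion are all necessary.

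We now fix the notations. Throughout, $\cB\subseteq\cD\subseteq\cE$ are unital inclusions, $\cB$ is a C$^\ast$-algebra, and $\cD,\cE$ are von Neumann algebras. We write $\cC$ for a unital C$^\ast$-subalgebra of $\cE$. Definitions made for $\cE$ also apply with $\cD$ in its place. Maps and left actions are not assumed to be normal. The notation $a>0$ means that $a$ is positive and invertible.

A \emph{$\cC$--$\cE$ bimodule} is a right Hilbert $\cE$-module $K$ with a unital $\ast$-homomorphism from $\cC$ to the algebra $\cL(K)$ of adjointable maps. The inner product is written $x^*y$. For matrices $k,k'$ over bimodules, $k^*ak'$ and $k\otimes k'$ are formed by matrix multiplication; tensor products of bimodules are over $\cD$. Let $\cE$ act faithfully and normally on a Hilbert space $H$, and put $K_H=K\otimes_\cE H$. The strong closure $\overline K$ of $K$ in $B(H,K_H)$ is again a bimodule, and $\cL(\overline K)$ is the commutant of $1\otimes\cE'$ (see \cite{Sk}).

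A \emph{relation} in $K$ is a submodule $X\subseteq K\oplus K$. It is \emph{symmetric} if $x^*y'=y^*x'$ for all $(x,y),(x',y')\in X$. It is \emph{selfadjoint} if
\[
X=\{((1-U)v,\ i(1+U)v):v\in K\}
\]
for a unitary $U\in\cL(K)$. We call $X$ an \emph{operator} if $1$ is not an eigenvalue of $U$ on $K_H$; otherwise $X$ has \emph{mass at infinity}. For $w\in\cL(K)$ with $\pm\Im w>0$, the resolvent
\begin{equation}\label{res}
R(w)=(w-X)^{-1}=(1-U)\bigl[(w-i)-(w+i)U\bigr]^{-1}
\end{equation}
sends $v$ to the unique $x$ with $(x,wx-v)\in X$. As usual, $R(w)^*=R(w^*)$, the resolvent identity holds, and $\|R(w)\|\le\|(\Im w)^{-1}\|$. A symmetric relation is selfadjoint as soon as $w-X$ and $w^*-X$ are onto for one such $w$.

Let $\Omega(\cC)$ be the set of square matrices over $\cC$ that are similar, by a scalar matrix, to a block upper triangular matrix whose diagonal blocks $w_j$ each satisfy $\Im w_j>0$ or $\Im w_j<0$. Unbounded variables require such mixed signs, as Williams observed \cite{W3}. Formula \eqref{res} makes sense on $\Omega(\cC)$ and defines a non-commutative function, that is, one respecting direct sums and similarities.

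Let $\fA(\cC)=\cC\ast C(\mathbb T)$ be the full unital free product, and let $\X$ be the relation defined by its canonical unitary. A \emph{law} is a unital completely positive $\cC$-bimodule map $\mu:\fA(\cC)\to\cE$. Its minimal Stinespring dilation is a selfadjoint relation $X_\mu$ in a bimodule $\cE\oplus\cH_\mu$, with cyclic vector $\xi=1\oplus0$. The Cauchy transform
\[
G_\mu(w)=\mu\bigl((w-\X)^{-1}\bigr)=\xi^*(w-X_\mu)^{-1}\xi,\qquad w\in\Omega(\cC),
\]
determines $\mu$. Indeed, $\cC$ and the $\cC$-multiples of the entries of the resolvents span a dense subspace of $\fA(\cC)$.

The law $\mu$ is \emph{tight} if $i\lambda G_\mu(i\lambda)\to1$ in norm as $\lambda\to+\infty$. For an operator $X_\mu$ this means that $\|\xi^*1_{\{|X_\mu|>\lambda\}}\xi\|\to0$. The tight laws form the set $\St_{\cC:\cE}$. If $X_\mu$ is a bounded operator, we call $\mu$ \emph{bounded} and put $\rad\mu=\|X_\mu\|$. The bounded laws form the class $\Sigma^0_{\cC:\cE}$ of \cite{PV}.

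\section{Non-commutative functions and convolution powers}

\subsection{Nevanlinna functions}
The representations in this subsection are variants of those in \cite{PPT,PT}. We prove them in the form needed here.

\begin{defn}
A \emph{Nevanlinna function} from $\cC$ to $\cE$ is a function
\begin{equation}\label{nev}
\phi(w)=\gamma+\sigma\bigl((w+i)(w-\X)^{-1}(w-i)-w\bigr),\qquad w\in\Omega(\cC),
\end{equation}
where $\gamma\in\cE$ is selfadjoint and $\sigma:\fA(\cC)\to\cE$ is completely positive.
\end{defn}

In the scalar case the argument of $\sigma$ is the familiar $(1+w\X)/(w-\X)$.

A \emph{kernel} for a non-commutative function $\phi$ is a non-commutative function $k$, with values in matrices over a $\cC$--$\cE$ bimodule, such that
\begin{equation}\label{ker}
\phi\begin{pmatrix}w^*&a\\0&w'\end{pmatrix}=\begin{pmatrix}\phi(w)^*&-k(w)^*a\,k(w')\\0&\phi(w')\end{pmatrix}
\end{equation}
for all $w,w'\in\Omega(\cC)$ and all rectangular matrices $a$ over $\cC$. Let $\sigma$ be dilated by a selfadjoint relation $T$ and a vector $\zeta$. Direct multiplication shows that \eqref{nev} has the kernel
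\[
k(w)=(w-T)^{-1}(w-i)\zeta-\zeta ,
\]
and that $\alpha+\sigma((w-\X)^{-1})$, with $\alpha=\alpha^*$, has the kernel $(w-T)^{-1}\zeta$.

If $p$ is a scalar matrix and $a=pw'-w^*p$, the matrix on the left of \eqref{ker} is the conjugate of $w^*\oplus w'$ by $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$. Hence
\begin{equation}\label{lyap}
\phi(w)^*p-p\,\phi(w')=k(w)^*(pw'-w^*p)\,k(w').
\end{equation}
The validity of \eqref{lyap} for all $p$ says exactly that the entries of the pairs $(1\oplus k(w),\ \phi(w)\oplus wk(w))$ generate a symmetric relation. We also note that, for a selfadjoint relation $Y$ in $\cE\oplus K$,
\begin{equation}\label{read}
(1\oplus k,\ c\oplus wk)\in Y\ \text{entrywise}\quad\Longrightarrow\quad \xi^*(w-Y)^{-1}\xi\,(w-c)=1 .
\end{equation}

\begin{lemma}\label{ext}
A symmetric relation $Y_0$ in a bimodule $K$ is contained in a selfadjoint relation $Y$ in a bimodule having $\overline K$ as a direct summand. If $Y_0$ induces a closable operator in $K_H$, then $Y$ can be chosen to be an operator.
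\end{lemma}

\begin{proof}
The map $y+ix\mapsto y-ix$, for $(x,y)\in Y_0$, extends by continuity and by zero to a partial isometry $v$ on $K_H$. It commutes with $1\otimes\cE'$, so $v\in\cL(\overline K)$. On $\ell^2(\mathbb Z,\overline K)$, with the diagonal left action, take Sch\"affer's unitary dilation:
\[
(Ux)_0=vx_0+(1-vv^*)x_1,\qquad (Ux)_{-1}=(1-v^*v)x_0-v^*x_1,
\]
and $(Ux)_j=x_{j+1}$ otherwise. The relation defined by $U$ contains $Y_0$. A fixed vector of $U$ is constant along both tails, so it is a fixed vector of $v$. Such a vector is a limit of $y_j+ix_j$ with $x_j\to0$, and it vanishes if $Y_0$ is closable.
\end{proof}

\begin{lemma}\label{hnev}
Let $Y$ be a selfadjoint relation in $\cE\oplus K$, with resolvent $R$, and let $G=\xi^*R\,\xi$. Suppose that $\Im G(w_0)<0$ for some $w_0\in\cC$ with $\Im w_0>0$. Then $G(w)$ is invertible on $\Omega(\cC)$, and $h(w)=w-G(w)^{-1}$ is a Nevanlinna function. The function $u$ defined by $R(w)\xi G(w)^{-1}=1\oplus u(w)$ is a kernel for $h$, and
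\begin{equation}\label{graph}
(1\oplus u(w),\ h(w)\oplus wu(w))\in Y\quad\text{entrywise}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pm\Im w>0$. We have
\[
-\Im G(w)=\xi^*R(w)^*(\Im w)R(w)\xi,\qquad R(w_0)=\bigl(1+R(w_0)(w-w_0)\bigr)R(w).
\]
Hence $\mp\Im G(w)>0$, and $G(w)$ is invertible. Invertibility on $\Omega(\cC)$ follows by triangularity, and \eqref{graph} is the definition of the resolvent. At the matrix in \eqref{ker}, the corner of $G$ is $-\xi^*R(w)^*aR(w')\xi$. The corner of $G^{-1}$ is therefore $a+u(w)^*au(w')$, so $u$ is a kernel for $h$.

Put $\zeta=-u(i)$. Subtracting \eqref{graph} at $i$ from \eqref{graph} at $w$ shows that the entries of $(u(w)+\zeta,\ wu(w)+i\zeta)$ generate a symmetric relation in $K$. Let $T$ be a selfadjoint extension. Then $u(w)+\zeta=(w-T)^{-1}(w-i)\zeta$. By \eqref{lyap},
\[
h(w)=h(i)^*+\zeta^*(w+i)u(w),\qquad h(i)^*-h(i)=2i\zeta^*\zeta .
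\]
Together these give \eqref{nev}, with $\gamma=\Re h(i)$.
\end{proof}

\begin{lemma}\label{compact}
Let $(\phi_j)$ be a net of Nevanlinna functions from $\cC$ to $\cE$. Suppose that $w_j\to w_0$ in $\cC$, that $\Im w_0>0$, and that $\phi_j(w_j)$ is bounded. Then there are a Nevanlinna function $\phi$ and a subnet along which $\phi_j(v_j)\to\phi(v)$ ultraweakly whenever $v_j\to v$ in norm in $\Omega(\cC)$.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $k_j(w_j)^*(\Im w_j)k_j(w_j)=-\Im\phi_j(w_j)$, so $k_j(w_j)$ is eventually bounded. The resolvent identity gives
\[
\zeta_j=-\bigl(1+(i-T_j)^{-1}(w_j-i)\bigr)k_j(w_j).
\]
Thus $\sigma_j(1)=\zeta_j^*\zeta_j$ is eventually bounded, and then so is $\gamma_j$. Take a point-ultraweak cluster point of $(\gamma_j,\sigma_j)$, and use the norm continuity of \eqref{res}.
\end{proof}

\subsection{Convolution powers of tight laws}
Lemma \ref{hnev} applies to a tight law $\mu$, with $w_0=i\lambda$ for large $\lambda$. We write $F_\mu=G_\mu^{-1}$ and $h_\mu(w)=w-F_\mu(w)$, and we denote the kernel by $u_\mu$.

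Fix the sizes and signs of the diagonal blocks, and let $J$ be the diagonal matrix of these signs. The corresponding block triangular matrices in $\Omega(\cC)$ form a convex set $\cT$, open among the block triangular matrices. Put $\cO_\lambda=\{w\in\cT:\|w-i\lambda J\|<\lambda/2\}$. The resolvent of $X_\mu$ satisfies $\|R(w)\|\le2/\lambda$ on $\cO_\lambda$. Moreover, uniformly on $\cO_\lambda$ as $\lambda\to\infty$,
\begin{equation}\label{asym}
\begin{gathered}
R(w)\xi w=\xi+o(1),\qquad w\xi^*R(w)=\xi^*+o(1),\\
h_\mu(w)=o(\lambda),\qquad u_\mu(w)=o(1).
\end{gathered}
\end{equation}
Indeed, $\|(\pm i\lambda R(\pm i\lambda)-1)\xi\|^2=\|1-\Re(i\lambda G_\mu(i\lambda))\|$. So $R(z)\xi=\xi z^{-1}+o(1/\lambda)$ for $z=i\lambda J$. Substituting this in $R(w)=R(z)-R(w)(w-z)R(z)$ gives the first estimate. The same argument applied to $w^*$ gives the second, and the other two follow.

Let $(\mu,\nu)\in\St_{\cD:\cE}\times\St_{\cD:\cD}$ and $n\ge2$. The c-free product of $n$ copies of $(\mu,\nu)$ (see \cite{Bo,BLS}) acts on
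\[
\cF=\cE\oplus\bigoplus_{m\ge1}\ \bigoplus_{j_1\ne j_2\ne\dots\ne j_m}\cH_\nu^{\otimes(m-1)}\otimes\cH_\mu,\qquad 1\le j_1,\dots,j_m\le n.
\]
Let $q_j$ be the projection onto the summands with $j_1=j$, and let $\cF_j=(1-q_j)\cF\ominus\cE$. Then
\[
\cF=(\cE\oplus\cH_\mu)\oplus\bigl((\cD\oplus\cH_\nu)\otimes\cF_j\bigr),
\]
and the $j$-th copy is $X_j=X_\mu\oplus(X_\nu\otimes1)$. For $\mu=\nu$ these are $n$ free copies of $X_\nu$. Their sum is the symmetric relation
\[
X=\{(x,\,y_1+\dots+y_n):(x,y_j)\in X_j\text{ for all }j\}.
\]
The series in the next proof comes from Haagerup \cite{H} and Lehner \cite{L}.

\begin{prop}\label{sum}
The relation $X$ is selfadjoint, and its law $\widetilde\mu$ is tight. For large $\lambda$ and $\omega\in\cO_\lambda$,
\begin{equation}\label{sub}
h_{\widetilde\mu}\bigl(\omega+(n-1)h_\nu(\omega)\bigr)=n\,h_\mu(\omega).
\end{equation}
\end{prop}

\begin{proof}
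Put $F=F_\nu(\omega)$, $w=\omega+(n-1)h_\nu(\omega)=n\omega-(n-1)F$, and $A_j=(\omega-X_j)^{-1}F-1$. By \eqref{asym}, $A_j$ is uniformly bounded, while $A_j(1-q_j)$ and $(1-q_j)A_j$ are $o(1)$. For $j\ne l$ it follows that
\[
A_jA_l=A_j(1-q_j)A_l+A_jq_j(1-q_l)A_l=o(1).
\]
So the series $\Theta=1+\sum_m\sum_{j_1\ne\dots\ne j_m}A_{j_1}\cdots A_{j_m}$ converges in norm for large $\lambda$.

Let $\Theta_j$ be the sum of its terms that do not begin with $A_j$. Then $\Theta=(1+A_j)\Theta_j$, which means that $(\Theta x,\ \omega\Theta x-F\Theta_jx)\in X_j$ for all $x$. Since $\sum_j\Theta_j=(n-1)\Theta+1$, we get $(\Theta x,\ w\Theta x-Fx)\in X$. Thus $w-X$ is onto. Taking $\omega=\pm i\lambda$ shows that $X$ is selfadjoint.

Next let $v$ be the matrix over $\cF\ominus\cE$ with component $u_\nu(\omega)^{\otimes(m-1)}\otimes u_\mu(\omega)$ in every summand of length $m$. It is well defined for large $\lambda$, by \eqref{asym}. By \eqref{graph},
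\[
\bigl(1\oplus v,\ h_\mu(\omega)\oplus[\omega q_jv+h_\nu(\omega)(1-q_j)v]\bigr)\in X_j .
\]
Summing over $j$ gives $(1\oplus v,\ nh_\mu(\omega)\oplus wv)\in X$. So $G_{\widetilde\mu}(w)(w-nh_\mu(\omega))=1$, by \eqref{read}. For $\omega=i\lambda$ we have $w=i\lambda+o(\lambda)$, and the resolvent identity shows that $\widetilde\mu$ is tight. Now \eqref{sub} follows.
\end{proof}

The pair $(\nu,\nu)$ yields in this way the free convolution power $\nu^{\boxplus n}$, and the \emph{$n$-th c-free power} of $(\mu,\nu)$ is $(\widetilde\mu,\nu^{\boxplus n})$. For bounded laws these are the convolutions used in \cite{PV}.

\begin{defn}
An \emph{$n$-th root} of $\nu\in\St_{\cB:\cD}$ is a law $\nu_n\in\St_{\cD:\cD}$ such that $\nu_n^{\boxplus n}$ restricts to $\nu$ on $\fA(\cB)$. An \emph{$n$-th root} of $(\mu,\nu)\in\St_{\cB:\cE}\times\St_{\cB:\cD}$ is a pair in $\St_{\cD:\cE}\times\St_{\cD:\cD}$ whose $n$-th c-free power restricts to $(\mu,\nu)$. A law or a pair is \emph{infinitely divisible over $\cD$} if it has an $n$-th root for every $n\ge2$.
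\end{defn}

The law $\nu$ is infinitely divisible if and only if $(\nu,\nu)$ is, with $\cE=\cD$. So it suffices to treat pairs. Put
\[
\omega_n(b)=b-\bigl(1-\tfrac1n\bigr)h_\nu(b)=\tfrac1n b+\bigl(1-\tfrac1n\bigr)F_\nu(b).
\]
By \eqref{lyap}, $\Im h_\nu(b)\le0$ when $\Im b>0$. Hence $F_\nu$ and $\omega_n$ map $\Omega(\cB)$ to $\Omega(\cD)$ and preserve the signs of the blocks. The use of $\omega_n$, which corresponds to a Boolean convolution power, follows \cite{BN,ABFN}.

\begin{cor}\label{root}
A pair $(\mu_n,\nu_n)\in\St_{\cD:\cE}\times\St_{\cD:\cD}$ is an $n$-th root of $(\mu,\nu)$ if and only if
\begin{equation}\label{rooteq}
n\,h_{\nu_n}\circ\omega_n=h_\nu\quad\text{and}\quad n\,h_{\mu_n}\circ\omega_n=h_\mu\qquad\text{on }\Omega(\cB).
\end{equation}
\end{cor}

\begin{proof}
Let $(\widetilde\mu,\widetilde\nu)$ be the $n$-th power of $(\mu_n,\nu_n)$. Suppose that \eqref{rooteq} holds. For large $\lambda$ and $b\in\cT$ near $i\lambda J$, the point $\omega=\omega_n(b)$ lies in $\cO_\lambda$ and satisfies $\omega+(n-1)h_{\nu_n}(\omega)=b$. By \eqref{sub}, $h_{\widetilde\mu}(b)=h_\mu(b)$ and $h_{\widetilde\nu}(b)=h_\nu(b)$. These identities extend analytically to $\cT$, hence to $\Omega(\cB)$.

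Conversely, let $w=\omega+(n-1)h_{\nu_n}(\omega)$, with $\omega\in\cO_\lambda$ a matrix over $\cD$. Then \eqref{sub} gives $\omega=w-(1-\frac1n)h_{\widetilde\nu}(w)$. So \eqref{rooteq} holds at $w$ for the pair $(\widetilde\mu,\widetilde\nu)$. By \eqref{asym} and the Cauchy estimates, the derivative of $h_{\nu_n}$ at $i\lambda J$ is $o(1)$, so these points $w$ cover an open subset of $\cT$. Continue analytically and restrict to $\cB$.
\end{proof}

\section{Infinite divisibility: the tight case}

In this section we show that $(\mu,\nu)\in\St_{\cB:\cE}\times\St_{\cB:\cD}$ is infinitely divisible over $\cD$ if and only if
\begin{equation}\label{LH}
h_\nu=\phi\circ F_\nu\quad\text{and}\quad h_\mu=\cphi\circ F_\nu\qquad\text{on }\Omega(\cB),
\end{equation}
for some Nevanlinna functions $\phi$ from $\cD$ to $\cD$ and $\cphi$ from $\cD$ to $\cE$.

\begin{prop}\label{nec}
If $(\mu,\nu)$ is infinitely divisible over $\cD$, then \eqref{LH} has a solution.
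\end{prop}

\begin{proof}
By Lemma \ref{hnev}, $nh_{\nu_n}$ and $nh_{\mu_n}$ are Nevanlinna functions. By \eqref{rooteq}, their values at $\omega_n(b)$ do not depend on $n$. Since $\omega_n(b)\to F_\nu(b)$ in norm, Lemma \ref{compact} applies, with $w_n=\omega_n(i)$.
\end{proof}

For the converse, assume \eqref{LH}. We will use only the fact that $\phi$ and $\cphi$ have kernels. Fix $n\ge2$, and put $t=1-\frac1n$, $\omega=\omega_n$ and $u=u_\nu$. Let $k(b)$ and $k_1(b)$ be the values at $F_\nu(b)$ of the kernels of $\phi$ and $\cphi$. They are matrices over a $\cD$--$\cD$ bimodule $K$ and a $\cD$--$\cE$ bimodule $K_1$. Define
\[
K_{m+1}=K\otimes K_m,\quad k_{m+1}=k\otimes k_m,\quad L=\bigoplus_{m\ge1}K_m,\quad \kappa=\bigoplus_{m\ge1}n^{-m/2}k_m .
\]

\begin{lemma}\label{PW}
The sum defining $\kappa$ converges. There are bounded $\cB$--$\cE$ bimodule maps $P:\cH_\mu\to L$ and $W:\cH_\mu\to\cH_\nu\otimes L$ such that $Pu_\mu=\kappa$, $Wu_\mu=u\otimes\kappa$, and
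\begin{equation}\label{iso}
(Px)^*Px'+t\,(Wx)^*Wx'=\tfrac1n\,x^*x' .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate \eqref{LH} at $\left(\begin{smallmatrix}b^*&a\\0&b'\end{smallmatrix}\right)$, where the corner of $F_\nu$ is $a+u(b)^*au(b')$. By \eqref{ker},
\begin{align*}
u(b)^*a\,u(b')&=k(b)^*\bigl[a+u(b)^*a\,u(b')\bigr]k(b'),\\
u_\mu(b)^*a\,u_\mu(b')&=k_1(b)^*\bigl[a+u(b)^*a\,u(b')\bigr]k_1(b').
\end{align*}
By minimality, the entries of $u$ and $u_\mu$ generate $\cH_\nu$ and $\cH_\mu$ as closed bimodules. So there are isometric bimodule maps
\begin{align*}
V&:\cH_\nu\to K\oplus(\cH_\nu\otimes K),& u&\mapsto k\oplus(u\otimes k),\\
(P_1,W_1)&:\cH_\mu\to K_1\oplus(\cH_\nu\otimes K_1),& u_\mu&\mapsto k_1\oplus(u\otimes k_1).
\end{align*}
Define $(P_{m+1},W_{m+1})=(V\otimes1)W_m$. Then $P_mu_\mu=k_m$ and $W_mu_\mu=u\otimes k_m$, and all these maps are contractions. Put
\[
P=\bigoplus_m n^{-m/2}P_m,\qquad W=\bigoplus_m n^{-m/2}W_m .
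\]
Let $B_0=x^*x'$ and $B_m=(W_mx)^*W_mx'$. Then $(P_mx)^*P_mx'=B_{m-1}-B_m$, and
\[
\sum_{m\ge1}n^{-m}(B_{m-1}-B_m)=\tfrac1nB_0-t\sum_{m\ge1}n^{-m}B_m .
\]
This is \eqref{iso}.
\end{proof}

\begin{prop}\label{suff}
If \eqref{LH} holds, then $(\mu,\nu)$ has an $n$-th root $(\mu_n,\nu_n)$. If $X_\mu$ and $X_\nu$ are operators, then $X_{\mu_n}$ and $X_{\nu_n}$ can be chosen to be operators.
\end{prop}

\begin{proof}
By Lemma \ref{PW},
\[
\kappa(b)^*\bigl[a+t\,u(b)^*a\,u(b')\bigr]\kappa(b')=\tfrac1n\,u_\mu(b)^*a\,u_\mu(b').
\]
Take $a=pb'-b^*p$ with $p$ scalar, and apply \eqref{lyap} to $h_\nu$ and $h_\mu$. This gives
\[
\kappa(b)^*\bigl[p\,\omega(b')-\omega(b)^*p\bigr]\kappa(b')=\tfrac1n\bigl[h_\mu(b)^*p-p\,h_\mu(b')\bigr].
\]
Therefore the entries of the pairs
\begin{equation}\label{Y0}
\bigl(1\oplus\kappa(b),\ \tfrac1nh_\mu(b)\oplus\omega(b)\kappa(b)\bigr),\qquad b\in\Omega(\cB),
\end{equation}
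generate a symmetric relation $Y_0$ in the $\cD$--$\cE$ bimodule $\cE\oplus L$. Let $\mu_n$ be the law of a selfadjoint extension. By \eqref{read},
\[
G_{\mu_n}(\omega(b))\bigl(\omega(b)-\tfrac1nh_\mu(b)\bigr)=1 .
\]
Since $\omega(i\lambda)=i\lambda+o(\lambda)$ and $h_\mu(i\lambda)=o(\lambda)$, the law $\mu_n$ is tight. It satisfies $nh_{\mu_n}\circ\omega=h_\mu$. The same construction for $(\nu,\nu)$ gives $\nu_n$, and Corollary \ref{root} applies.

Now suppose that $X_\mu$ is an operator. By Lemma \ref{ext}, it suffices to show that $Y_0$ is closable on $H\oplus L_H$. For a function $f$ on $\Omega(\cB)$, write $\Lambda[f]=\sum_sf(b_s)_{j_sl_s}\eta_s$ for a finite combination of its entries, with coefficients $\eta_s\in H$.

The vectors $\Lambda[1\oplus u_\mu]$ span the same space as the vectors $\Lambda[R\xi]$, where $R$ is the resolvent of $X_\mu$. This space is dense. Indeed, $i\lambda R(i\lambda)\to1$ strongly, and $R(i\lambda)b_0R(b)_{jl}$ is again an entry of a resolvent for every $b_0\in\cB$. Hence the closure of the domain of $Y_0$ is $H\oplus\overline{\operatorname{ran}P}$, which is invariant under $\cB$.

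Suppose that $\Lambda_j[1\oplus\kappa]\to0$ and $\Lambda_j[\frac1nh_\mu\oplus\omega\kappa]\to v_0\oplus v$. By symmetry, $v_0\oplus v$ is orthogonal to the domain. So $v_0=0$, and $v$ is orthogonal to every $\Lambda_j[b\kappa]$. Since $\omega=b-th_\nu$, it follows that
\begin{equation}\label{clos}
\|v\|\le\limsup_j\|\Lambda_j[h_\nu\kappa]\| .
\end{equation}
On the other hand, \eqref{lyap} for $\phi$ gives, with $z=i\lambda$,
\[
h_\nu(b)=h_\nu(z)^*+k(z)^*\bigl(F_\nu(z)^*-F_\nu(b)\bigr)k(b).
\]
Multiply this on the right by $\kappa(b)$. The vector $k\otimes\kappa$ is $\sqrt n$ times the projection of $\kappa$ onto $\bigoplus_{m\ge2}K_m$, and that projection commutes with $\cD$. Hence
\[
\|\Lambda[h_\nu\kappa]\|\le C_\lambda\|\Lambda[\kappa]\|+\varepsilon\|\Lambda[F_\nu\kappa]\|,\qquad \varepsilon=\sqrt n\,\|k(z)\|\le\sqrt n\,\|u(z)\| ,
\]
with $C_\lambda$ independent of $\Lambda$. By \eqref{asym} we may choose $\lambda$ with $\varepsilon<\frac12$. Since $F_\nu=\omega-\frac1nh_\nu$, the right side of \eqref{clos} is at most $\frac{\varepsilon}{1-\varepsilon}\|v\|$. Thus $v=0$.
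\end{proof}

\section{Infinite divisibility: the bounded case}

We keep the notations of Section 3, and assume \eqref{LH} together with $\rad\mu,\rad\nu\le M$, where $M>0$. The relations that represent $\phi$ and $\cphi$ may be unbounded and may have mass at infinity. We show that $Y_0$ has a bounded selfadjoint extension all the same. Write
\[
X_\nu=\begin{pmatrix}\alpha&\zeta^*\\ \zeta&S\end{pmatrix},\qquad X_\mu=\begin{pmatrix}\alpha_\mu&\zeta_\mu^*\\ \zeta_\mu&S_\mu\end{pmatrix}.
\]
Then $u(b)=(b-S)^{-1}\zeta$ and $h_\nu(b)=\alpha+\zeta^*u(b)$, and similarly for $\mu$. We also write $S$ for $S\otimes1$. Define $\ell:L\to\cH_\nu\otimes L$ by $\ell v=\zeta\otimes v$, and put
\[
Q=PS_\mu-t\alpha P-t\ell^*W .
\]

\begin{lemma}\label{alg}
We have $W\zeta_\mu=0$ and $WS_\mu=SW+\ell P$. The pairs
\begin{equation}\label{Y1}
\bigl(e\oplus Px,\ \tfrac1n(\alpha_\mu e+\zeta_\mu^*x)\oplus(P\zeta_\mu e+Qx)\bigr),\qquad e\in\cE,\ x\in\cH_\mu,
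\end{equation}
form a symmetric relation that contains $Y_0$.
\end{lemma}

\begin{proof}
Since $Wu_\mu(i\lambda)=u(i\lambda)\otimes\kappa(i\lambda)=O(\lambda^{-2})$, we have $W\zeta_\mu=0$. Therefore
\[
WS_\mu u_\mu=W(bu_\mu-\zeta_\mu)=bu\otimes\kappa=(Su+\zeta)\otimes\kappa=(SW+\ell P)u_\mu .
\]
Likewise $Qu_\mu=\omega\kappa-P\zeta_\mu$, so \eqref{Y1} reduces to \eqref{Y0} on the entries of $1\oplus u_\mu$. These entries generate a dense right submodule of $\cE\oplus\cH_\mu$. This follows as in the proof of Proposition \ref{suff}, since $i\lambda R(i\lambda)\to1$ in norm. Both assertions now follow by continuity.
\end{proof}

In the next two lemmas, all maps act on the associated Hilbert spaces and $x\in(\cH_\mu)_H$.

\begin{lemma}\label{local}
For $j\ge0$ we have $\|\ell^*S^jWx\|\le\sqrt2\,(M\sqrt n)^{j+1}\|Px\|$.
\end{lemma}

\begin{proof}
Iterating $V$ gives an isometry
\[
V_j:\cH_\nu\to K\oplus\dots\oplus K^{\otimes(j+1)}\oplus(\cH_\nu\otimes K^{\otimes(j+1)}).
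\]
The last component of $V_ju(z)$ is $u(z)\otimes k(z)^{\otimes(j+1)}$, which is $O(|z|^{-j-2})$ as $z\to i\infty$. Since $u(z)=\sum_lS^l\zeta z^{-l-1}$, the last component of $V_jS^j\zeta$ is zero. Also,
\[
(V_j\otimes1)W_mx=(P_{m+1}x,\dots,P_{m+j+1}x,\ W_{m+j+1}x).
\]
The map $\ell^*S^j$ pairs the first tensor factor with $S^j\zeta$, and $\|S^j\zeta\|\le M^{j+1}$. Hence
\[
\|\ell^*S^jW_mx\|^2\le M^{2j+2}\sum_{l=1}^{j+1}\|P_{m+l}x\|^2 .
\]
Multiply by $n^{-m}$, sum over $m$, and use $n+\dots+n^{j+1}\le2n^{j+1}$.
\end{proof}

The following estimate is the key step. Its proof uses the classical device of multiplying by a factor that vanishes where a contour meets the real axis.

\begin{lemma}\label{key}
We have $\|Qx\|\le12M\sqrt n\,\|Px\|$.
\end{lemma}

\begin{proof}
Let $\rho=2M\sqrt n$, and let $z$ be non-real with $|z|=\rho$. Put $x_z=(z-S_\mu)^{-1}x$ and $f(z)=Px_z$. By Lemma \ref{alg}, $(z-S)Wx_z=Wx+\ell f(z)$. Consequently
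\[
Qx_z=zf(z)-Px-t\alpha f(z)-t\ell^*(z-S)^{-1}\bigl(Wx+\ell f(z)\bigr)=\omega(z)f(z)-g(z),
\]
where
\[
g(z)=Px+t\sum_{j\ge0}z^{-j-1}\ell^*S^jWx .
\]
Lemma \ref{local} gives $\|g(z)\|\le(1+\sqrt2)\|Px\|$.

Since \eqref{Y1} is symmetric, $\langle Px_z,Qx_z\rangle$ is real. Since $\Im\omega(z)/\Im z\ge1$, taking imaginary parts gives $|\Im z|\,\|f(z)\|\le\|g(z)\|$. On the circle, $|z^2-\rho^2|=2\rho|\Im z|$. Therefore
\[
\|(z^2-\rho^2)f(z)\|\le2\rho(1+\sqrt2)\|Px\| .
\]
Now $f(z)=\sum_jPS_\mu^jx\,z^{-j-1}$, so the mean value of $(z^2-\rho^2)f(z)$ over the circle is $PS_\mu x$. Thus
\[
\|PS_\mu x\|\le4(1+\sqrt2)M\sqrt n\,\|Px\| .
\]
The other two terms of $Qx$ have norms at most $M\|Px\|$ and $\sqrt2M\sqrt n\|Px\|$. As $n\ge2$, the three bounds add up to at most $12M\sqrt n\|Px\|$.
\end{proof}

\begin{prop}\label{bdd}
The pair $(\mu,\nu)$ has an $n$-th root with $\rad\mu_n,\rad\nu_n\le18M\sqrt n$. Moreover, \eqref{LH} has a solution of the form
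\begin{equation}\label{kolm}
\phi(w)=\alpha+\sigma\bigl((w-\X)^{-1}\bigr),\qquad \cphi(w)=\alpha_\mu+{}^c\sigma\bigl((w-\X)^{-1}\bigr),
\end{equation}
with $\sigma:\fA(\cD)\to\cD$ and ${}^c\sigma:\fA(\cD)\to\cE$ completely positive.
\end{prop}

\begin{proof}
Let $q$ be the projection of $L_H$ onto $\overline{\operatorname{ran}P}$. By Lemma \ref{key} there is an operator $T_0=T_0q$ with $T_0P=Q$ and $\|T_0\|\le12M\sqrt n$. Both $q$ and $T_0$ commute with $1\otimes\cE'$. The symmetry of \eqref{Y1} shows that $qT_0$ is selfadjoint and that $(P\zeta_\mu)^*Px=\frac1n\zeta_\mu^*x$.

Hence $T=T_0+T_0^*(1-q)$ is a selfadjoint element of $\cL(\overline L)$, with $TP=Q$ and $\|T\|\le\sqrt2\|T_0\|\le17M\sqrt n$. The operator
\[
Y=\begin{pmatrix}\alpha_\mu/n&(P\zeta_\mu)^*\\ P\zeta_\mu&T\end{pmatrix}
\]
is then a selfadjoint extension of $Y_0$. Since $\|P\zeta_\mu\|\le M/\sqrt n$, we have $\|Y\|\le18M\sqrt n$. Let $\mu_n$ be its law, and construct $\nu_n$ in the same way from $(\nu,\nu)$. The proof of Proposition \ref{suff} shows that this pair is a root.

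Finally, $nh_{\mu_n}(w)=\alpha_\mu+\sigma_n((w-\X)^{-1})$, where $\sigma_n$ is completely positive and $\sigma_n(1)=n(P\zeta_\mu)^*P\zeta_\mu=\zeta_\mu^*\zeta_\mu$. By \eqref{rooteq}, any point-ultraweak cluster point of $(\sigma_n)$ serves as ${}^c\sigma$. The map $\sigma$ is obtained in the same way.
\end{proof}

\section{The Pick condition and the L\'evy--Hin\v{c}in formula}

\subsection{The Pick condition}
We say that $(\mu,\nu)$ satisfies the \emph{Pick condition} if, for every $b\in\Omega(\cB)$ and every selfadjoint scalar matrix $p$ of the same size,
\begin{equation}\label{pick}
\Im\bigl(pF_\nu(b)\bigr)\ge0\quad\Longrightarrow\quad\Im\bigl(p\,h_\nu(b)\bigr)\le0\ \text{ and }\ \Im\bigl(p\,h_\mu(b)\bigr)\le0 .
\end{equation}
For a single law, take $\mu=\nu$. Conditions of this kind govern non-commutative Pick interpolation \cite{AM,BMV}, and the next proof adapts the extension and lurking isometry arguments of that theory.

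\begin{prop}\label{pickprop}
The representation \eqref{LH} implies the Pick condition. The converse holds if $\cD$ and $\cE$ are injective.
\end{prop}

\begin{proof}
By \eqref{lyap}, $-\Im(p\phi(w))=k(w)^*\Im(pw)k(w)$, which proves the first assertion.

For the converse we construct $\cphi$; the construction of $\phi$ is the same. Let $b\in M_d(\cB)$ be a direct sum of finitely many block triangular points of $\Omega(\cB)$, one of which is $i$. Put $w=F_\nu(b)$ and $c=h_\mu(b)$. For $p\in M_d(\C)$, let $\Delta_w(p)=(pw-w^*p)/2i$, and define $\Delta_c$ similarly. The Pick condition for $b\oplus\dots\oplus b$ shows that $\Delta_w(p)\mapsto-\Delta_c(p)$ is well defined and completely positive on the selfadjoint subspace $\Delta_w(M_d(\C))$ of $M_d(\cD)$.

This subspace contains a positive invertible element. Indeed, let $s>0$ be a diagonal scalar matrix, constant on the blocks, such that the off-diagonal blocks of $sws^{-1}$ are small. Then
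\[
\Delta_w(sJs)=s\,\Im(Jsws^{-1})\,s>0 .
\]
After conjugation by the inverse square root of this element, the subspace becomes an operator system. By injectivity, our map therefore extends to a completely positive map $\Gamma:M_d(\cD)\to M_d(\cE)$.

Define a $\cD$--$\cE$ bimodule with generators $k_{jl}$ by $k_{jl}^*\,a\,k_{j'l'}=\Gamma(a\otimes e_{jj'})_{ll'}$ for $a\in\cD$. The matrix $k=(k_{jl})$ satisfies $\Gamma=k^*(\cdot)k$, so
\[
c^*p-pc=k^*(pw-w^*p)k\qquad\text{for all }p\in M_d(\C).
\]
Thus the entries of $(1\oplus k,\ c\oplus wk)$ generate a symmetric relation. Let $G$ be the Cauchy transform of a selfadjoint extension. By \eqref{read}, $G(w)(w-c)=1$. In particular, $G(F_\nu(i))=(F_\nu(i)-h_\mu(i))^{-1}$ has strictly negative imaginary part. Lemma \ref{hnev} now gives a Nevanlinna function with value $c$ at $w$.

So \eqref{LH} can be solved on every finite set of points, and Lemma \ref{compact} completes the proof.
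\end{proof}

\subsection{Main results}

\begin{thm}\label{main}
Let $\cB\subseteq\cD\subseteq\cE$ be unital inclusions, where $\cB$ is a C$^\ast$-algebra and $\cD,\cE$ are von Neumann algebras.

\emph{(i)} A law $\nu\in\St_{\cB:\cD}$ is infinitely divisible over $\cD$ if and only if there are a selfadjoint $\gamma\in\cD$ and a completely positive map $\sigma:\fA(\cD)\to\cD$ such that, for all $b\in\Omega(\cB)$ and $w=F_\nu(b)$,
\[
b-F_\nu(b)=\gamma+\sigma\bigl((w+i)(w-\X)^{-1}(w-i)-w\bigr).
\]

\emph{(ii)} A pair $(\mu,\nu)\in\St_{\cB:\cE}\times\St_{\cB:\cD}$ is infinitely divisible over $\cD$ if and only if $\nu$ is, and there are a selfadjoint ${}^c\gamma\in\cE$ and a completely positive map ${}^c\sigma:\fA(\cD)\to\cE$ such that, for the same $b$ and $w$,
\[
b-F_\mu(b)={}^c\gamma+{}^c\sigma\bigl((w+i)(w-\X)^{-1}(w-i)-w\bigr).
\]

\emph{(iii)} If $\cD$ is injective, the conditions in \emph{(i)} are equivalent to the Pick condition for $\nu$. If $\cE$ is also injective, those in \emph{(ii)} are equivalent to the Pick condition for $(\mu,\nu)$.

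Moreover, if the given laws are laws of operators, the roots can be chosen to be laws of operators. If the given laws have radius at most $M$, the right-hand sides in \emph{(i)} and \emph{(ii)} may be replaced by functions of the form \eqref{kolm}, and the $n$-th roots can be chosen with radius at most $18M\sqrt n$.
\end{thm}

\begin{proof}
Combine Propositions \ref{nec}, \ref{suff}, \ref{bdd} and \ref{pickprop}. Functions of the form \eqref{kolm} have kernels, so Proposition \ref{suff} applies to them as well.
\end{proof}

For bounded laws and $\cB=\cD$, the formulas \eqref{LH} and \eqref{kolm} are those of \cite[Theorem 5.10]{PV}, with $R_\nu(g)=\phi(g^{-1})g$ and ${}^cR_{\mu,\nu}(g)=\cphi(g^{-1})g$.

The Pick condition does not depend on the ambient algebra. Taking $\cD=B(H)$ in (iii) therefore gives a statement for arbitrary C$^\ast$-algebras.

\begin{cor}
Let $\cB\subseteq\cC$ be a unital inclusion of C$^\ast$-algebras. A law $\nu\in\Sigma^0_{\cB:\cC}$ is infinitely divisible over some von Neumann algebra containing $\cC$ if and only if it satisfies the Pick condition.
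\end{cor}

\begin{remark}
For $\cB=\C$ it suffices to test diagonal matrices $b$. Indeed, the proof of Proposition \ref{pickprop} then gives \eqref{LH} at scalar points, and diagonalizable matrices are dense. So an $M_d(\C)$-valued probability measure $\nu$ on $\mathbb R$ is infinitely divisible over $M_d(\C)$ if and only if
\[
\Bigl[p_{jl}\,\frac{F_\nu(z_l)-F_\nu(z_j)^*}{i}\Bigr]_{j,l}\ge0\quad\Longrightarrow\quad\Bigl[p_{jl}\,\frac{h_\nu(z_l)-h_\nu(z_j)^*}{i}\Bigr]_{j,l}\le0
\]
for all non-real $z_1,\dots,z_m$ and all selfadjoint $p\in M_m(\C)$.
\end{remark}

\subsection{Sharpness}
For $\cB=\cD$ and bounded $\nu$, the relation representing $\sigma$ can be taken to be a bounded operator \cite{PV}. This fails when $\cB\ne\cD$, already in finite dimensions.

\begin{prop}
Let $\cD=\C\oplus M_2(\C)$, and let $\cB$ be its diagonal subalgebra. There is a law $\nu\in\Sigma^0_{\cB:\cD}$, infinitely divisible over $\cD$, with the following properties.
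\begin{enumerate}
\item In every representation $h_\nu=\phi\circ F_\nu$, with $\phi$ of the form \eqref{nev} or \eqref{kolm}, the relation that dilates $\sigma$ has mass at infinity.
\item Every bounded $n$-th root of $\nu$ has radius at least $\sqrt n-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, let $s$ be a standard semicircular variable, and let $Z=\eta\otimes s/\sqrt2$ act on $\C^2\otimes L^2(s)$. For a matrix $w$ over $\cD$, write $w''$ for its $M_2(\C)$-component and $w_{11}$ for the $(1,1)$ block of $w''$.

We define the two components of $\nu$ separately. The $M_2(\C)$-component is the law of $Z$, so that $h_\nu''=\frac12\eta\,G_\nu''\,\eta$. The scalar component is the bounded law with
\[
h_\nu'(b)=\zeta_0^*(b''-S_0)^{-1}\zeta_0,
\]
where $\zeta_0=e_1\otimes1$ and $S_0$ is the compression of $Z$ to the $\cB$-invariant subspace $(e_2\otimes1)^\perp$. Taking a Schur complement gives $h'_\nu(b)=(F_\nu(b)_{11})^{-1}$. So $h_\nu=\phi\circ F_\nu$ with
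\[
\phi(w)=(w_{11})^{-1}\oplus\tfrac12\eta\,(w'')^{-1}\eta .
\]
This function has the form \eqref{kolm}: its first component comes from the vector $e_1$ and the relation $0\oplus\infty$ in $\C^2$. Hence $\nu$ is infinitely divisible.

Write $h_\nu(z)=\sum_jm_jz^{-j-1}$ for large scalar $z$. The odd $m_j$ vanish. The $M_2(\C)$-components of $m_0,m_2$ are $\eta,2\eta$, and the scalar components of $m_0,m_2,m_4$ are $1,1,3$.

Now let $0<t\le1$ and $\omega(b)=b-th_\nu(b)$. Let $\psi$ be a function of either form, represented by a relation $T$, such that $\psi\circ\omega=h_\nu$. Let $f(b)$ be the value of its kernel at $\omega(b)$, multiplied on the right by the central projection $1\oplus0$. Put $u_0(b)=(b''-S_0)^{-1}\zeta_0$. As in Lemma \ref{PW},
\[
u_0(b)^*a\,u_0(b')=f(b)^*\bigl[a+t\,u_\nu(b)^*a\,u_\nu(b')\bigr]f(b').
\]
So $f$ is the image of $u_0$ under a contraction, and it has an expansion $f(z)=\sum_jf_jz^{-j-1}$. The leading coefficients, for $a=1$ and $a=e_{11}$, give $\|f_0\|=1$ and $e_{11}f_0=f_0$. For $a=1$, the next coefficients give
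\[
1=\|f_1\|^2+t,\qquad f_0^*f_2=1,\qquad 3=\|f_2\|^2+t\,(2+f_1^*m_0f_1).
\]
Hence $\|f_1\|=\sqrt{1-t}$ and $\|f_2-f_0\|\le\sqrt{2(1-t)}$.

For either form of $\psi$, the pair $(f(z),\omega(z)f(z))$ lies in $T$ up to a constant. Since $T$ is closed, the coefficient of $z^{-2}$ gives
\[
(f_1,\ f_2-tm_0f_0)\in T .
\]
Here $e_{22}f_0=0$, while $e_{22}m_0f_0=e_{21}f_0$ is a unit vector. Thus
\[
\|f_2-tm_0f_0\|\ge t-\sqrt{2(1-t)} .
\]
For $t=1$, the relation $T$ contains a pair $(0,y)$ with $y\ne0$, which proves (1). For (2), take $t=1-\frac1n$ and $\psi=nh_{\nu_n}$, so that $T$ is a compression of $X_{\nu_n}$. Then $\|T\|\ge\sqrt n\,(1-\frac1n-\sqrt{2/n})\ge\sqrt n-3$.
\end{proof}

Finally, injectivity cannot be omitted from Theorem \ref{main}(iii). We use the theorem of Choi and Effros \cite[Theorem 3.4]{CE}: a von Neumann algebra is injective if every unital completely positive map into it from an operator system $\mathcal S\subseteq M_r(\C)$, for any $r$, has a completely positive extension to $M_r(\C)$. The compression argument below is Choi's \cite{Ch}.

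\begin{prop}
If $\cD$ is not injective, there are a unital C$^\ast$-subalgebra $\cB\subseteq\cD$ and a law $\nu\in\Sigma^0_{\cB:\cD}$ that satisfies the Pick condition but is not infinitely divisible over $\cD$.
\end{prop}

\begin{proof}
Type I algebras are injective, so the continuous part of $\cD$ is not. Halving its unit gives a projection $e\ne0$ such that $e\cD e$ has no type I summand and $\mathcal N=(1-e)\cD(1-e)$ is not injective. Choose a unital completely positive map $\psi:\mathcal S\to\mathcal N$, with $\mathcal S\subseteq M_r(\C)$, that has no completely positive extension to $M_r(\C)$.

Let $\psi_j:\mathcal S\to M_{r_j}(\C)$ be a sequence that is dense among the unital completely positive maps from $\mathcal S$ to matrix algebras. Since $e\cD e$ has no type I summand, it contains a unital copy of $\prod_jM_{r_j}(\C)$. Let $\iota=(\psi_j)_j:\mathcal S\to e\cD e$, and let $\cB_0$ be the C$^\ast$-algebra generated by $\iota(\mathcal S)$.

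The map $\psi$ is a $\ast$-strong limit of its finite-dimensional compressions. So the norm of a polynomial in the values of $\psi$ is at most the norm of the same polynomial in the values of $\iota$. Hence there is a $\ast$-homomorphism $\pi:\cB_0\to\mathcal N$ with $\pi\circ\iota=\psi$. By Arveson's theorem, $\iota$ has a completely positive extension to $M_r(\C)$. Therefore $\pi$ has no completely positive extension from $e\cD e$ to $\mathcal N$.

Put $\cB=\cB_0\oplus\C(1-e)$, and let $\nu$ be the bounded law with $h_\nu(b)=\pi(eb^{-1}e)$. Then $eF_\nu(b)^{-1}e=eb^{-1}e$. Let $\cD\subseteq B(H)$, and extend $\pi$ to a completely positive map $\widetilde\pi:eB(H)e\to B(H)$. The function $\phi(w)=\widetilde\pi(ew^{-1}e)$ has a kernel and satisfies $h_\nu=\phi\circ F_\nu$. So $\nu$ satisfies the Pick condition.

If $\nu$ were infinitely divisible over $\cD$, it would have a bounded square root by Theorem \ref{main}, and hence an extension $\widetilde\nu\in\Sigma^0_{\cD:\cD}$. Then $a\mapsto(1-e)\widetilde\nu(\X a\X)(1-e)$ would be a completely positive extension of $\pi$ to $e\cD e$, a contradiction.
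\end{proof}

\end{document}
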